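\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\lperp}[1]{{}^{\perp_{<0}}#1}
\newcommand{\rperp}[1]{#1^{\perp_{<0}}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
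\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Maximally non-negative exact categories]{Maximally non-negative exact categories\\ and bounded $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Noetherian scheme of finite dimension with an ample invertible sheaf $\Lcal$. We classify, by pairs of integer-valued functions on $X$, the maximally non-negative subcategories of $\Perf X$ that contain $\Ocal_X$ and are stable under twisting by $\Lcal^{\pm1}$. Each of them is an exact category whose bounded derived category is equivalent to $\Perf X$.

We then prove that such a category is Abelian exactly when $X$ is regular and the two functions add up to the codimension, in which case it is a category of perverse coherent sheaves.

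This settles a question of Lawson, Letz and Sauter. Every smooth projective variety of dimension at least two yields a Hom-finite, non-Abelian exact category $\E$ which is maximally non-negative in $\Der^b(\E)$ and such that $\Der^b(\E)$ has a bounded $t$-structure. Every singular $X$ yields a non-Abelian, maximally non-negative exact category for which there is no such $t$-structure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Hearts of $t$-structures were introduced in \cite{BBD} as a way of locating Abelian categories inside a triangulated one. A heart is \emph{non-negative}, meaning that there are no extensions of negative degree between its objects. If the $t$-structure is bounded, no further object can be added to the heart without losing this property. Non-negativity alone is enough to make an extension-closed subcategory into an exact category (see \cite{Dyer,Jor}), and every exact category $\E$ is non-negative in its bounded derived category $\Der^b(\E)$.

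Lawson, Letz and Sauter \cite{LLS} observed that $\E$ may be maximally non-negative in $\Der^b(\E)$ without being Abelian. They asked whether, for such an $\E$, there exists a bounded $t$-structure on $\Der^b(\E)$ \cite[Question 3.23]{LLS}. Its heart would be a second, Abelian, maximally non-negative subcategory. The question has two sides: whether such a $t$-structure must exist, and whether it can exist at all. Known obstructions to bounded $t$-structures take care of the first side, and it is the second one that requires a construction.

\smallskip
In algebraic geometry, a large supply of hearts comes from the perverse coherent sheaves of Deligne, Bezrukavnikov, Gabber and Kashiwara (see \cite{AB,Gab,Kas}). These depend on a function on the scheme which has to be both monotone and comonotone. That such a restriction is needed for the truncations to stay coherent is explained in \cite{Kas,AJS}. Functions on the spectrum also classify the resolving subcategories of modules of finite projective dimension over a commutative Noetherian ring (see \cite{DT,APST}).

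\smallskip
Our approach rests on the fact that, of the familiar properties of perverse coherent sheaves, only the existence of kernels and cokernels needs a true perversity. Let $X$ be a Noetherian scheme of finite dimension with an ample invertible sheaf $\Lcal$, and let $u,v\colon X\to\N$ be functions that do not decrease under specialization and satisfy $u(x)+v(x)\leq\depth\Ocal_{X,x}$ for all $x$. We let $\E(u,v)$ consist of the perfect complexes whose derived fibre at each point $x$ has cohomology only in the interval $[-v(x),u(x)]$. We compare the following three properties:
\begin{itemize}
\item the bounded derived category of $\E(u,v)$ is $\Perf X$;
\item $\E(u,v)$ is maximally non-negative;
\item $\E(u,v)$ is the heart of a bounded $t$-structure.
\end{itemize}
The first one always holds (Theorem \ref{thm.derived}). The second one holds exactly when neither function can be increased, and this accounts for all the maximally non-negative subcategories of $\Perf X$ that contain $\Ocal_X$ and are stable under twisting by $\Lcal^{\pm1}$ (Theorem \ref{thm.classification}). The third one is much stronger, since it requires that $X$ be regular and that $u+v$ be the codimension (Theorem \ref{thm.abelian}). The gap between the last two conditions answers the question of Lawson, Letz and Sauter (Corollary \ref{cor.answer}). For instance, if $z$ is a closed point of the projective plane, the complexes $M$ such that
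\[
M|_{\mathbb{P}^2\setminus\{z\}}\ \text{is a sheaf}\qquad\text{and}\qquad (M^\vee)_z\ \text{is a module}
\]
form a non-Abelian, maximally non-negative exact category whose bounded derived category is $\Der^b(\coh\mathbb{P}^2)$.

Some ingredients come from earlier work. When $X$ is affine, the categories $\E(0,v)$ are the resolving subcategories of \cite{DT}, and the test objects of Lemma \ref{lem.test} are the transposes of syzygies used in \cite{APST}. Derived equivalences for hearts of $t$-structures over commutative Noetherian rings were obtained, by other methods, in \cite{PV}. The non-existence of bounded $t$-structures on singular schemes is a theorem of Neeman \cite{Nee}.

\medskip
The material is arranged as follows.

Sections \ref{sec.notation} and \ref{sec.perfect} collect what we need about exact subcategories of triangulated categories and about perfect complexes. The main point is Proposition \ref{prop.numerical}, which turns the vanishing of negative extensions into a numerical condition on fibres.

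In Section \ref{sec.pairs} we introduce the categories $\E(u,v)$ and compute their derived categories. Section \ref{sec.maximal} contains the classification of the maximal ones.

In Section \ref{sec.tstructures} we decide when they are Abelian, answer the question above, and make the classification explicit on surfaces.

\section{Conventions and preliminary results}\label{sec.notation}

Subcategories are full and closed under isomorphisms, complexes are graded cohomologically, and $0\in\N$. We also keep the following notation:
\begin{itemize}
\item $X$ is a Noetherian scheme of finite Krull dimension and $\Lcal$ is an ample invertible sheaf on $X$ (e.g., $X$ is affine, or quasi-projective over a field);
\item for $x\in X$, we write $k(x)$ for the residue field and put $c(x):=\depth\Ocal_{X,x}$, which is the codimension of $x$ when $X$ is regular;
\item $\vect X\subseteq\coh X$ are the categories of vector bundles and of coherent sheaves, and $\Perf X\subseteq\Der^b(\coh X)$ is the subcategory of perfect complexes;
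\item tensor products of complexes are derived, and $M^\vee$ is the derived dual of a perfect complex $M$.
\end{itemize}

\subsection{Non-negative subcategories}

For a subcategory $\Ncal$ of a triangulated category $\T$, put
\begin{align*}
\lperp{\Ncal}&:=\{M\in\T:\Hom(M,N[i])=0\text{ for all }N\in\Ncal,\ i<0\},\\
\rperp{\Ncal}&:=\{M\in\T:\Hom(N,M[i])=0\text{ for all }N\in\Ncal,\ i<0\}.
\end{align*}

\begin{definition}
The subcategory $\Ncal$ is {\bf non-negative} if $\Ncal\subseteq\rperp{\Ncal}$. It is {\bf maximally non-negative} if, in addition, it is not properly contained in a non-negative subcategory of $\T$.
\end{definition}

An additive, non-negative subcategory $\E\subseteq\T$ which is closed under extensions is an exact category. Its conflations are the sequences $M'\to M\to M''$ in $\E$ that can be completed to a distinguished triangle (see \cite{Dyer,Jor}). This is the only exact structure that we shall use on such a subcategory. The word ``Abelian'' always refers to the underlying additive category.

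Maximality will be obtained in the following strong form.

\begin{lemma}\label{lem.strong}
Let $\E$ be a subcategory of a triangulated category $\T$ such that $\E=\lperp{\E}\cap\rperp{\E}$. Then:
\begin{enumerate}[\rm (1)]
\item $\E$ is maximally non-negative, and it is closed under extensions and direct summands;
\item every monomorphism of $\E$ is an inflation and every epimorphism of $\E$ is a deflation;
\item if $\E$ is Abelian and generates $\T$ as a triangulated category, then $\E$ is the heart of a bounded $t$-structure on $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Any non-negative subcategory containing $\E$ lies in both orthogonals, and these are closed under extensions and direct summands.

\smallskip\noindent
(2). Let $f\colon M\to N$ be a monomorphism of $\E$, with cone $C$ in $\T$. Take $E\in\E$ and $i<0$. In the exact sequence
\[
\Hom(E,N[i])\to\Hom(E,C[i])\to\Hom(E,M[i+1])\to\Hom(E,N[i+1]),
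\]
the first term vanishes. The last map is injective: for $i=-1$ because $f$ is a monomorphism, and for $i<-1$ because its domain is zero. Hence $C\in\rperp{\E}$. Furthermore, $\Hom(C,E[i])$ lies between the trivial groups $\Hom(M,E[i-1])$ and $\Hom(N,E[i])$, so $C\in\lperp{\E}$. Thus $C\in\E$ and $f$ is an inflation. The argument for epimorphisms is dual.

\smallskip\noindent
(3). Write a morphism $f$ of $\E$ as an epimorphism followed by a monomorphism. By (2), the cones of these two maps are of the form $K[1]$ and $C$, with $K,C\in\E$. The octahedral axiom gives a triangle $K[1]\to\operatorname{cone}(f)\to C\to K[2]$. So $\E$ is an admissible Abelian subcategory in the sense of \cite[\S1.2]{BBD}, and it is closed under extensions. By \cite[Prop.\,1.3.13]{BBD}, such a subcategory is the heart of a bounded $t$-structure on the triangulated subcategory that it generates.
\end{proof}

\subsection{Resolving subcategories}

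All our exact categories are idempotent complete. For such a category $\B$, the bounded derived category $\Der^b(\B)$ is the quotient of the bounded homotopy category by the acyclic complexes, that is, by those obtained by splicing conflations.

An additive subcategory $\A\subseteq\B$, closed under extensions and direct summands, is {\bf resolving} if the following two conditions hold:
\begin{itemize}
\item every object of $\B$ receives a deflation from an object of $\A$;
\item the kernel of a deflation between two objects of $\A$ lies in $\A$.
\end{itemize}
It is {\bf finitely resolving} if, moreover, each $B\in\B$ fits into an acyclic complex $0\to A_n\to\cdots\to A_0\to B\to0$ with all $A_i\in\A$. {\bf (Finitely) coresolving} subcategories are defined dually.

\begin{lemma}\label{lem.keller}
If $\A\subseteq\B$ is resolving or coresolving, then $\Der^b(\A)\to\Der^b(\B)$ is fully faithful. If $\A$ is finitely resolving or finitely coresolving, this functor is an equivalence.
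\end{lemma}
\begin{proof}
By duality we may assume that $\A$ is resolving. According to the dual of \cite[Thm.\,12.1]{Kel}, the functor is fully faithful provided that, for each deflation $B\to A$ with $A\in\A$, there is a morphism $A'\to B$ such that the composition $A'\to A$ is a deflation of $\A$. Any deflation $A'\to B$ with $A'\in\A$ has this property. The essential image is then a triangulated subcategory, and it contains $\B$ when finite resolutions exist.
\end{proof}

\section{Background on perfect complexes}\label{sec.perfect}

In this section we recall two numerical invariants of a perfect complex and use them to detect negative extensions.

Since $\Lcal$ is ample, $\vect X$ is resolving in $\coh X$, and every perfect complex is quasi-isomorphic to a bounded complex of vector bundles (see \cite[Prop.\,2.3.1]{TT}). Hence, by Lemma \ref{lem.keller}, the canonical functor
\begin{equation}\label{eq.vect}
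\Der^b(\vect X)\longrightarrow\Perf X
\end{equation}
is an equivalence.

\subsection{The amplitude of the fibres}

For $M\in\Perf X$ and $x\in X$, put $M(x):=M_x\otimes_{\Ocal_{X,x}}k(x)$ and
\[
t_xM:=\sup\{i:H^i(M(x))\neq0\},\qquad \pd_xM:=\sup\{i:H^{-i}(M(x))\neq0\}.
\]
Both numbers are $-\infty$ when $M_x=0$. Otherwise, the minimal free complex that represents $M_x$ starts in degree $-\pd_xM$ and ends in degree $t_xM$.

\begin{lemma}\label{lem.amplitude}
The following hold for $M,N\in\Perf X$ and $x\in X$:
\begin{enumerate}[\rm (1)]
\item if $y\in\cl{x}$, then $t_xM\leq t_yM$ and $\pd_xM\leq\pd_yM$;
\item $t_xM=\sup\{i:H^i(M)_x\neq0\}$;
\item $\pd_xM^\vee=t_xM$ and $\pd_x(M^\vee\otimes N)=t_xM+\pd_xN$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), localize at $x$ the minimal free complex representing $M_y$. Assertion (2) is Nakayama's lemma, and (3) is the K\"unneth formula over $k(x)$.
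\end{proof}

\subsection{Depth and negative extensions}

For $K\in\Perf X$, let $\depth_xK$ be the least degree in which the local cohomology of $K_x$ at the maximal ideal is non-zero (and $+\infty$ if $K_x=0$). We need two standard facts, for which we refer to \cite{FI}.
\begin{enumerate}[\rm (D.1)]
\item Suppose that $H^j(K)_x=0$ for all $j<i$. Then $\depth_xK\geq i$, with equality if and only if $x$ is an associated point of $H^i(K)$.
\item (Auslander--Buchsbaum formula.) $\depth_xK=c(x)-\pd_xK$.
\end{enumerate}

\begin{proposition}\label{prop.numerical}
For $M,N\in\Perf X$, the following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Hom(M,N\otimes\Lcal^{n}[i])=0$ for all $n\in\Z$ and $i<0$;
\item $H^i(M^\vee\otimes N)=0$ for all $i<0$;
\item $t_xM+\pd_xN\leq c(x)$ for all $x\in X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $K:=M^\vee\otimes N$. We may assume that $K\neq0$, and we let $m$ be the least integer such that $H^m(K)\neq0$.

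\smallskip\noindent
(1)$\Leftrightarrow$(2). The group in (1) is the hypercohomology group $\mathbb{H}^i(X,K\otimes\Lcal^n)$. It vanishes for $i<m$. For $i=m$ it is the group of global sections of $H^m(K)\otimes\Lcal^n$, which is non-zero for large $n$ by ampleness. So (1) holds if and only if $m\geq0$.

\smallskip\noindent
(2)$\Leftrightarrow$(3). The sheaf $H^m(K)$ has an associated point, so (D.1) gives $m=\min_{x}\depth_xK$. By (D.2) and Lemma \ref{lem.amplitude}(3), $\depth_xK=c(x)-t_xM-\pd_xN$.
\end{proof}

\section{The exact category of an amplitude pair}\label{sec.pairs}

We now define the categories that we are going to study. After checking that they determine the functions used to define them, we show that all of them have the same derived category.

\subsection{Amplitude pairs}

A function $f\colon X\to\N$ is called {\bf monotone} if $f(x)\leq f(y)$ whenever $y\in\cl{x}$.

\begin{definition}
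An {\bf amplitude pair} is a pair $(u,v)$ of monotone functions $X\to\N$ such that $u+v\leq c$. Its associated subcategory is
\[
\E(u,v):=\{M\in\Perf X:\ t_xM\leq u(x)\text{ and }\pd_xM\leq v(x)\text{ for all }x\in X\}.
\]
\end{definition}

The subcategory $\E(u,v)$ is closed under extensions, direct summands and tensor products with vector bundles. It is non-negative by Proposition \ref{prop.numerical}, so it is an idempotent complete exact category. It contains $\E(0,0)=\vect X$, on which we recover the usual exact structure. The duality $(-)^\vee$ exchanges $\E(u,v)$ and $\E(v,u)$.

\begin{lemma}\label{lem.test}
Let $(u,v)$ be an amplitude pair and $x\in X$. There are $M,N\in\E(u,v)$ such that $t_xM=u(x)$ and $\pd_xN=v(x)$.
\end{lemma}
\begin{proof}
By duality it suffices to find $N$. Put $j:=v(x)$. If $j=0$, take $N=\Ocal_X$. Otherwise, let $Z:=\cl{x}$ with its reduced structure, and choose an exact sequence
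\[
V_j\to\cdots\to V_1\to V_0\to\Ocal_Z\to0
\]
with all $V_i\in\vect X$. Let $N$ be the complex $V_0^\vee\to V_1^\vee\to\cdots\to V_j^\vee$, placed in degrees $-j,\dots,0$. Clearly $t_yN\leq0$ and $\pd_yN\leq j$ for all $y\in X$.

If $y\in Z$, then $j\leq v(y)$ because $v$ is monotone. If $y\notin Z$, the sequence $V_j\to\cdots\to V_0\to0$ is exact at $y$ and hence splits there. Then $N_y$ is quasi-isomorphic to a free module in degree $0$, and $\pd_yN\leq0$. This proves that $N\in\E(u,v)$.

Finally, $H^{-j}(N(x))$ is dual to the cokernel of $V_1(x)\to V_0(x)$, which is $k(x)$. Therefore $\pd_xN=j$.
\end{proof}

\subsection{The derived category}

Let $V=(V^m,d^m)$ be a bounded complex of vector bundles. Using brutal truncations, put
\[
C^m:=(\sigma^{\geq m}V)[m]\qquad\text{and}\qquad K^m:=(\sigma^{\leq m}V)[m].
\]
Both complexes have $V^m$ in degree $0$, and they vanish for $m\gg0$ and for $m\ll0$, respectively. The identities and the differentials of $V$, placed in degree $0$, give three kinds of sequences:
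\begin{align}
C^m&\longrightarrow V^m\xrightarrow{\ d^m\ }C^{m+1},\label{eq.C}\\
K^{m-1}&\xrightarrow{d^{m-1}}V^m\longrightarrow K^m,\label{eq.K}\\
V&\longrightarrow K^0\xrightarrow{\ d^0\ }C^1.\label{eq.V}
\end{align}
Each of them can be completed to a distinguished triangle of $\Perf X$, being a rotation of a truncation triangle up to signs.

\begin{lemma}\label{lem.truncation}
Let $(u,v)$ be an amplitude pair and let $V$ be as above.
\begin{enumerate}[\rm (1)]
\item If $t_xV\leq u(x)$ for all $x\in X$, then $C^m\in\E(u,0)$ for all $m\geq0$.
\item If $\pd_xV\leq v(x)$ for all $x\in X$, then $K^m\in\E(0,v)$ for all $m\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $C^m(x)$ lies in non-negative degrees, so $\pd_xC^m\leq0$. If $i>u(x)$, then $i>0$, and so $H^i(C^m(x))=H^{m+i}(V(x))=0$. This proves (1), and (2) is dual.
\end{proof}

\begin{theorem}\label{thm.derived}
Let $(u,v)$ be an amplitude pair and $\E:=\E(u,v)$. The inclusion $\vect X\subseteq\E$ induces an equivalence $\Der^b(\vect X)\to\Der^b(\E)$. Together with \eqref{eq.vect}, it gives a triangulated equivalence
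\[
\Phi\colon\Der^b(\E)\longrightarrow\Perf X
\]
such that $\Phi(M)\cong M$ for all $M\in\E$.
\end{theorem}
\begin{proof}
We factor the inclusion as $\vect X\subseteq\E(0,v)\subseteq\E$.

Let $M\in\E$ and represent it by a bounded complex of vector bundles $V$. By Lemma \ref{lem.truncation}, the sequences \eqref{eq.C} with $m\geq1$, \eqref{eq.K} with $m\leq0$, and \eqref{eq.V} are conflations of $\E$. Splicing them, we obtain two bounded acyclic complexes over $\E$:
\begin{gather}
0\to M\to K^0\to V^1\to V^2\to\cdots,\label{eq.coresolution}\\
\cdots\to V^{-2}\to V^{-1}\to V^0\to K^0\to0.\label{eq.resolution}
\end{gather}

All the terms of \eqref{eq.coresolution} after $M$ belong to $\E(0,v)$. Moreover, the cone of a morphism between objects with $t_x\leq0$ again has $t_x\leq0$. So the cokernel of an inflation of $\E$ between objects of $\E(0,v)$ lies in $\E(0,v)$. Hence $\E(0,v)$ is finitely coresolving in $\E$.

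If $M\in\E(0,v)$, then $t_xV\leq0$ for all $x$. We may then choose $V$ concentrated in non-positive degrees, since a bounded complex of vector bundles which is exact in positive degrees has a vector bundle as its sheaf of $0$-cycles. In this case $K^0=V\cong M$, and \eqref{eq.resolution} is a finite resolution of $M$ by vector bundles inside $\E(0,v)$. The kernel of a deflation between vector bundles has $\pd_x\leq0$ for all $x$, so it is a vector bundle. Hence $\vect X$ is finitely resolving in $\E(0,v)$. Two applications of Lemma \ref{lem.keller} now prove the first statement.

Return to an arbitrary $M\in\E$. By \eqref{eq.coresolution}, $M$ is isomorphic in $\Der^b(\E)$ to the complex $K^0\to V^1\to V^2\to\cdots$. The composition $V^0\to K^0\to V^1$ is $d^0$, so the map $V^0\to K^0$ and the identities in positive degrees define a chain map from $V$ to this complex. Its cone is homotopy equivalent to a shift of \eqref{eq.resolution}. Therefore $M\cong V$ in $\Der^b(\E)$, and $\Phi(M)\cong M$.
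\end{proof}

\section{Maximally non-negative subcategories}\label{sec.maximal}

In this section we compute the two orthogonals of $\E(u,v)$ and deduce our classification.

\subsection{Saturated pairs}

For a monotone function $f\colon X\to\N$ with $f\leq c$, define
\[
f^\dagger(x):=\min\{c(y)-f(y):y\in\cl{x}\}.
\]
This is the largest monotone function $g$ such that $(f,g)$ is an amplitude pair. The operation $f\mapsto f^\dagger$ reverses the pointwise order and satisfies $f\leq f^{\dagger\dagger}$, whence $f^{\dagger\dagger\dagger}=f^\dagger$.

\begin{definition}
An amplitude pair $(u,v)$ is {\bf saturated} if $v=u^\dagger$ and $u=v^\dagger$.
\end{definition}

Equivalently, $(u,v)$ is maximal among the amplitude pairs for the pointwise order. Such pairs exist on every $X$, since $(f^{\dagger\dagger},f^\dagger)$ is saturated for each $f$ as above.

\begin{proposition}\label{prop.orthogonals}
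For an amplitude pair $(u,v)$ and $\E:=\E(u,v)$, the orthogonals of $\E$ in $\Perf X$ are
\begin{align*}
\lperp{\E}&=\{M: t_xM\leq v^\dagger(x)\text{ for all }x\in X\},\\
\rperp{\E}&=\{M: \pd_xM\leq u^\dagger(x)\text{ for all }x\in X\}.
\end{align*}
\end{proposition}
\begin{proof}
The category $\E$ is stable under twisting by $\Lcal^{\pm1}$. So, by Proposition \ref{prop.numerical}, $M\in\lperp{\E}$ if and only if $t_yM+\pd_yN\leq c(y)$ for all $N\in\E$ and $y\in X$. By Lemma \ref{lem.test}, this amounts to $t_yM\leq c(y)-v(y)$ for all $y$. In view of Lemma \ref{lem.amplitude}(1), it is the same as $t_xM\leq v^\dagger(x)$ for all $x$. The second equality follows by applying $(-)^\vee$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm.classification}
Let $\E\subseteq\Perf X$ be a subcategory that contains $\Ocal_X$ and is stable under twisting by $\Lcal$ and $\Lcal^{-1}$. The following are equivalent:
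\begin{enumerate}[\rm (1)]
\item $\E$ is maximally non-negative in $\Perf X$;
\item $\E=\E(u,v)$ for a saturated pair $(u,v)$;
\item $\E=\lperp{\E}\cap\rperp{\E}$.
\end{enumerate}
The pair in {\rm(2)} is uniquely determined by $\E$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Put $u(x):=\sup_{M\in\E}t_xM$ and $v(x):=\sup_{M\in\E}\pd_xM$. These functions are non-negative because $\Ocal_X\in\E$, and they are monotone by Lemma \ref{lem.amplitude}(1). Any two objects of $\E$ satisfy condition (1) of Proposition \ref{prop.numerical}, so $u+v\leq c$. Thus $(u,v)$ is an amplitude pair, and
\[
\E\subseteq\E(u,v)\subseteq\E(u^{\dagger\dagger},u^\dagger).
\]
The last subcategory is non-negative, so both inclusions are equalities.

\smallskip\noindent
(2)$\Rightarrow$(3) follows from Proposition \ref{prop.orthogonals}.

\smallskip\noindent
(3)$\Rightarrow$(1) is Lemma \ref{lem.strong}(1).

\smallskip\noindent
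Uniqueness is a consequence of Lemma \ref{lem.test}.
\end{proof}

The next corollary expresses the maximality of $\E$ without reference to $X$.

\begin{corollary}\label{cor.intrinsic}
Let $(u,v)$ be a saturated pair and $\E:=\E(u,v)$. Then:
\begin{enumerate}[\rm (1)]
\item $\E$ is maximally non-negative in $\Der^b(\E)$;
\item every monomorphism of $\E$ is an inflation and every epimorphism is a deflation;
\item an object of $\Der^b(\E)$ lies in $\lperp{\E}$ (resp., $\rperp{\E}$) if and only if it is isomorphic to a complex over $\E$ concentrated in non-positive (resp., non-negative) degrees.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) and (2). The equivalence $\Phi$ of Theorem \ref{thm.derived} identifies the essential image of $\E$ in $\Der^b(\E)$ with $\E\subseteq\Perf X$. Now use Theorem \ref{thm.classification} and Lemma \ref{lem.strong}.

\smallskip\noindent
(3). We treat the first statement, the second one being dual. A complex concentrated in non-positive degrees is an iterated extension of objects $E[i]$, with $E\in\E$ and $i\geq0$, so it lies in $\lperp{\E}$.

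Conversely, represent an object of $\lperp{\E}$ by a bounded complex of vector bundles $V$. By Proposition \ref{prop.orthogonals}, $t_xV\leq u(x)$ for all $x$. By Lemma \ref{lem.truncation}(1) and \eqref{eq.C}, the complex $0\to C^0\to V^0\to V^1\to\cdots$ is acyclic over $\E$. Hence the natural chain map from $\cdots\to V^{-2}\to V^{-1}\to C^0\to0$ to $V$ is invertible in $\Der^b(\E)$.
\end{proof}

\section{Bounded \texorpdfstring{$t$}{t}-structures}\label{sec.tstructures}

It remains to see which of the categories just classified are Abelian. We shall use the following two published results.
\begin{enumerate}[\rm (T.1)]
\item (\cite{Nee}) For a Noetherian scheme $X$ of finite dimension, $\Perf X$ has a bounded $t$-structure if and only if $X$ is regular. In that case $\Perf X=\Der^b(\coh X)$.
\item (\cite[Thm.\,3.10]{AB}, with dualizing complex $\Ocal_X$) Let $X$ be regular, and let $p\colon X\to\N$ be such that both $p$ and $c-p$ are monotone and non-negative. Then the complexes $M$ such that, for all $x\in X$,
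\[
H^i(M)_x=0\ \text{ for }i>p(x)\qquad\text{and}\qquad\depth_xM\geq p(x)
\]
form the heart of a bounded $t$-structure on $\Der^b(\coh X)$. They are called the perverse coherent sheaves for $p$.
\end{enumerate}

\subsection{The Abelian case}

\begin{theorem}\label{thm.abelian}
Let $(u,v)$ be a saturated pair and $\E:=\E(u,v)$. Consider the following conditions:
\begin{enumerate}[\rm (1)]
\item $\E$ is Abelian;
\item $\E$ is the heart of a bounded $t$-structure on $\Perf X$;
\item $X$ is regular and $u+v=c$;
\item $\Der^b(\E)$ has a bounded $t$-structure;
\item $X$ is regular.
\end{enumerate}
Then {\rm(1)$\Leftrightarrow$(2)$\Leftrightarrow$(3)$\Rightarrow$(4)$\Leftrightarrow$(5)}.
\end{theorem}
\begin{proof}
(4)$\Leftrightarrow$(5) follows from Theorem \ref{thm.derived} and (T.1). The implications (3)$\Rightarrow$(5) and (2)$\Rightarrow$(1) are clear.

\smallskip\noindent
(1)$\Rightarrow$(2). Since $\E$ contains $\vect X$, it generates $\Perf X$ as a triangulated category. Apply Theorem \ref{thm.classification} and Lemma \ref{lem.strong}(3).

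\smallskip\noindent
(3)$\Rightarrow$(2). Both $u$ and $c-u=v$ are monotone. By Lemma \ref{lem.amplitude}(2) and (D.2), $\E$ is the category of perverse coherent sheaves for $p=u$, so (T.2) applies.

\smallskip\noindent
(2)$\Rightarrow$(3). The scheme $X$ is regular by (T.1). Fix $x\in X$ and let $G$ be the structure sheaf of the reduced subscheme $\cl{x}$. Then $G\in\Perf X$ and $G_x=k(x)$.

Let $M_j\in\E$ be the cohomology objects of $G$ for the $t$-structure in (2), and let $\tau$ denote its truncation functors. As $G_x\neq0$, there is a least integer $i$ such that $(M_i)_x\neq0$. Put $M:=M_i$. The stalk of $\tau_{<i}G$ at $x$ vanishes, so we get a triangle
\[
M_x[-i]\longrightarrow k(x)\longrightarrow(\tau_{>i}G)_x\longrightarrow M_x[-i+1]
\]
in the derived category of $\Ocal_{X,x}$. By Proposition \ref{prop.numerical}, the complexes $M^\vee\otimes M_j$ have no cohomology in negative degrees. Since $\tau_{>i}G$ is an iterated extension of the objects $M_j[-j]$ with $j>i$, it follows that $\Hom(M_x[-i],(\tau_{>i}G)_x[-1])=0$. The triangle thus provides an injective map of $\Ocal_{X,x}$-modules
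\[
H^0(M^\vee\otimes M)_x=\Hom(M_x,M_x)\hookrightarrow\Hom(M_x[-i],k(x)).
\]
Its domain is non-zero and its codomain is annihilated by the maximal ideal. Hence $x$ is an associated point of $H^0(M^\vee\otimes M)$, and (D.1) gives $\depth_x(M^\vee\otimes M)=0$. By (D.2) and Lemma \ref{lem.amplitude}(3),
\[
c(x)=t_xM+\pd_xM\leq u(x)+v(x)\leq c(x).\qedhere
\]
\end{proof}

\subsection{The question of Lawson, Letz and Sauter}

Let us exhibit a saturated pair on a regular scheme with $u+v\neq c$.

\begin{example}\label{ex.point}
Let $X$ be a smooth connected quasi-projective variety of dimension $d\geq2$ over a field, and let $z\in X$ be a closed point. Define
\[
u(x):=\begin{cases}d&\text{if }x=z,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
v(x):=\begin{cases}0&\text{if }z\in\cl{x},\\c(x)&\text{otherwise.}\end{cases}
\]
Then $(u,v)$ is a saturated pair with $u+v\neq c$. Its associated subcategory is
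\[
\E_z:=\{M\in\Der^b(\coh X):\ M|_{X\setminus\{z\}}\text{ and }(M^\vee)_z\text{ have cohomology only in degree }0\}.
\]
\end{example}
\begin{proof}
The function $u$ is monotone, and so is $c$, which here is the codimension. As $c(z)=d$, the definition of $u^\dagger$ gives $u^\dagger=v$.

If $x\neq z$, then $\cl{x}$ contains a closed point $y\neq z$. There $c(y)-v(y)=0$, so $v^\dagger(x)=0$. Also, $v^\dagger(z)=c(z)-v(z)=d$. Hence $v^\dagger=u$ and the pair is saturated.

Let $\eta$ be the generic point of a prime divisor through $z$. Since $d\geq2$, we have $\eta\neq z$, and therefore $u(\eta)+v(\eta)=0<1=c(\eta)$.

Take now $M\in\E(u,v)$. By Proposition \ref{prop.numerical}, applied to $M$ and $\Ocal_X$ in both orders, neither $M$ nor $M^\vee$ has cohomology in negative degrees. Since $t_xM\leq0$ for $x\neq z$ and $t_zM^\vee=\pd_zM\leq0$, we get $M\in\E_z$.

Conversely, let $M\in\E_z$. For $x\neq z$ we have $t_xM\leq0$ and $\pd_xM\leq c(x)$. At $z$ we have $t_zM=\pd_zM^\vee\leq d$ and $\pd_zM=t_zM^\vee\leq0$. The last inequality gives $\pd_xM\leq0$ whenever $z\in\cl{x}$, so $M\in\E(u,v)$.
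\end{proof}

We can now answer \cite[Question 3.23]{LLS}.

\begin{corollary}\label{cor.answer}
Among the non-Abelian exact categories $\E$ that are maximally non-negative in $\Der^b(\E)$, both possibilities occur.
\begin{enumerate}[\rm (1)]
\item For every smooth connected quasi-projective variety $X$ of dimension at least $2$, there is such an $\E$ with $\Der^b(\E)\simeq\Der^b(\coh X)$. In particular, $\Der^b(\E)$ has a bounded $t$-structure. If $X$ is projective, then $\E$ is Hom-finite and Krull--Schmidt.
\item For every non-regular $X$, there is such an $\E$ with $\Der^b(\E)\simeq\Perf X$, and this category has no bounded $t$-structure.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) take the category $\E_z$ of Example \ref{ex.point}, and in (2) take the category associated with any saturated pair. Then apply Theorem \ref{thm.derived}, Corollary \ref{cor.intrinsic} and Theorem \ref{thm.abelian}. If $X$ is projective, then $\E_z$ is Hom-finite and idempotent complete, hence Krull--Schmidt.
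\end{proof}

\begin{remark}
For $X=\mathbb{P}^2$, Beilinson's equivalence \cite{Bei} identifies $\Der^b(\E_z)$ with the bounded derived category of a finite dimensional algebra of global dimension two. So the heart of the $t$-structure in Corollary \ref{cor.answer}{\rm(1)} can even be chosen to be a length category with three simple objects.

The bound on the dimension is sharp for our family. Suppose that $X$ is regular of dimension at most one and that $(u,v)$ is saturated. Then $v(x)=c(x)-u(x)$ at closed points, while $c(x)=0$ at all other points. Hence $\E(u,v)$ is Abelian.
\end{remark}

\subsection{Surfaces}

In dimension two the classification becomes completely explicit.

\begin{corollary}\label{cor.surfaces}
Let $X$ be a smooth connected quasi-projective surface over an algebraically closed field. The maximally non-negative subcategories of $\Der^b(\coh X)$ that contain $\Ocal_X$ and are stable under twisting by $\Lcal^{\pm1}$ correspond bijectively to the following data:
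\begin{itemize}
\item an arbitrary function $w$ from the set of closed points of $X$ to $\{0,1,2\}$;
\item an element of $\{0,1\}$ for each irreducible curve on which $w$ is constantly $1$.
\end{itemize}
Such a subcategory is non-Abelian if and only if $w$ takes both of the values $0$ and $2$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm.classification}, we have to solve the equations $v=u^\dagger$ and $u=v^\dagger$. At the generic point they say that $u=v=0$. At a closed point $y$ they say that $(u(y),v(y))=(w(y),2-w(y))$ for some $w(y)\in\{0,1,2\}$.

Let $\eta$ be the generic point of an irreducible curve $C$. Put $a:=0$ if $w$ takes the value $0$ on $C$, and $a:=1$ otherwise. Put $b:=0$ if $w$ takes the value $2$ on $C$, and $b:=1$ otherwise. The equations at $\eta$ read
\[
u(\eta)=\min\{1-v(\eta),a\}\qquad\text{and}\qquad v(\eta)=\min\{1-u(\eta),b\}.
\]
If $(a,b)\neq(1,1)$, their only solution is $(u(\eta),v(\eta))=(a,b)$. If $(a,b)=(1,1)$, that is, if $w$ is constantly $1$ on $C$, the solutions are $(0,1)$ and $(1,0)$. Every choice of solutions defines a saturated pair, which proves the bijection.

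We see that $u+v\neq c$ exactly when $w$ takes both values $0$ and $2$ on some irreducible curve. Any two closed points of $X$ lie on an irreducible curve (see \cite[\S6]{Mum}), so the last statement follows from Theorem \ref{thm.abelian}.
\end{proof}

Our construction makes no use of projective objects, which leaves open the following restricted form of the problem.

\begin{question}
Let $\E$ be an exact category with enough projectives which is maximally non-negative in $\Der^b(\E)$. If $\Der^b(\E)$ has a bounded $t$-structure, must $\E$ be Abelian?
\end{question}

\end{document}
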